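# The Fréchet distance between folded polygons is hard to approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Fréchet distance between two folded polygons, that is, piecewise linear disks whose triangulation has no interior vertex. For simple polygons this distance can be computed in polynomial time. For folded polygons, Cook et al. (2011) gave a 9-approximation and an exact algorithm with exponential running time, and left open whether an exact polynomial-time algorithm exists. We show that it does not, unless P = NP. It is even NP-hard to approximate the distance within any factor below $\sqrt7/2\approx1.32$. This holds for folded polygons in the plane, and for folded polygons without self-intersections in $\mathbb R^3$. We also lower the best known approximation factor from $9$ to $9/2$. Both results come from analyzing the backward pairs of a single fold.

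## 1 Introduction

The Fréchet distance compares two shapes through the best continuous one-to-one correspondence between them. For polygonal curves it can be computed in near-quadratic time [2]. For triangulated surfaces it is NP-hard [11], so it is natural to ask which surfaces admit an efficient algorithm.

The main positive answer concerns simple polygons [6]. There the interior of a correspondence can be recovered from its boundary, by sending each diagonal of one polygon to a shortest path in the other. The next case is that of *folded polygons*, which are obtained by bending a polygon along non-crossing diagonals. They have no holes and no interior vertices, and their triangles still form a tree. However, the best images of two diagonals may now cross each other. In this work we show that this obstacle makes the problem intractable.

**Related work.** Godau [11] proved NP-hardness for general triangulated surfaces. Hardness was later shown for terrains and for polygons with holes [5], and for real-valued surfaces [7]. These reductions use surfaces with interior vertices or holes. Alt and Buchin [1] showed that the distance between triangulated surfaces is upper semi-computable, and Nayyeri and Xu [14] showed that comparing it with a threshold is decidable. Polynomial-time exact algorithms are known for simple polygons [6] and for polygons with a constant number of holes [13].

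The closest work is that of Cook, Driemel, Har-Peled, Sherette and Wenk [9], who introduced the problem for folded polygons. They gave an exact algorithm that is exponential in the number of folds, a polynomial-time $9$-approximation, and a polynomial-time exact algorithm for axis-parallel instances under the $L_\infty$ norm. To our knowledge, the complexity of the general problem has been open since, and the factor $9$ has not been improved.

Our main tool comes from data structures for curves. De Berg, Mehrabi and Ophelders [4] expressed the Fréchet distance between a curve and a segment through the endpoints, the directed Hausdorff distance, and the *backward pairs* of the curve. Buchin, van der Hoog, Ophelders, Schlipf, Silveira and Staals [8] extended the cost of a backward pair to all ordered pairs. They then showed that the pairs with one point on each side of a split are governed by two monotone envelopes. We apply this view to the folds of a surface.

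**Problem statement & our results.** A *folded polygon* $P$ in $\mathbb R^d$ consists of a convex polygon $\hat P$, its *domain*, a triangulation of $\hat P$ by diagonals, and a map $P\colon\hat P\to\mathbb R^d$ that is affine on each triangle. The diagonals are the *folds* of $P$. We call $P$ *embedded* if the map is injective. The Fréchet distance of two folded polygons is
$$\mathcal D_F(P,Q)=\inf_\sigma\ \max_{x\in\hat P}\|P(x)-Q(\sigma(x))\|,$$
where $\sigma\colon\hat P\to\hat Q$ ranges over the orientation-preserving homeomorphisms and $\|\cdot\|$ is the Euclidean norm. We call the maximum the *cost* of $\sigma$.

**Theorem 1.** *For every constant $\rho<\sqrt7/2$, it is NP-hard to approximate $\mathcal D_F(P,Q)$ within a factor $\rho$. This holds for folded polygons in $\mathbb R^2$, and for embedded folded polygons in $\mathbb R^3$.*

An embedded folded polygon in $\mathbb R^2$ is a simple polygon. So by [6], neither the self-overlaps in the first statement nor the third dimension in the second can be avoided, unless P = NP. Our second result narrows the gap from the other side.

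**Theorem 2.** *The Fréchet distance between two folded polygons can be approximated within a factor $9/2$ in polynomial time.*

The algorithm behind Theorem 2 is that of Cook et al. Our contribution is a different way to turn its output into a homeomorphism, which loses half as much.

## 2 Global approach

Let $e$ be a directed segment, and write $t\le t'$ if $t$ does not come after $t'$ on $e$. The *pair distance* of two points $p,q$ is
$$\Delta_e(p,q)=\min\big\{\max(\|p-t\|,\|q-t'\|)\ :\ t,t'\in e,\ t\le t'\big\}.$$
This is the pair distance of [8], restricted to a segment. For $p=q$ it is the distance from $p$ to $e$, which gives the Hausdorff term. If $p$ lies ahead of $q$ in the direction of $e$, it is the cost of the backward pair $(p,q)$. We use the decomposition of [4, 8] in the following form.

**Lemma 3.** *Let $q_1,\dots,q_r$ be points. There are points $t_1\le\dots\le t_r$ on $e$ with $\|q_i-t_i\|\le R$ for all $i$ if and only if $\Delta_e(q_i,q_j)\le R$ for all $i\le j$.*

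*Proof.* Necessity is immediate. For the converse, the points of $e$ within distance $R$ of $q_i$ form a nonempty interval $[l_i,r_i]$, and $l_i\le r_j$ whenever $i\le j$. Take $t_j=\max_{i\le j}l_i$. ∎

**Observation 4.** *The function $\Delta_e(p,q)$ is convex in the pair $(p,q)$. Moving both $p$ and $q$ by at most $r$ changes it by at most $r$.*

Convexity holds because $\Delta_e$ is a partial minimum of a convex function over a convex set.

A backward pair can act across a split at any range. The image of a fold joins two distant parts of the boundary. A point $p$ that it must pass near its start and a point $q$ that it must pass near its end can each be harmless, while $\Delta_e(p,q)$ is large. So a fold can carry a conflict between two choices made on the boundary. The folds of one polygon are nested, and conflicts along them can be handled by dynamic programming. But the folds of the other polygon carry a second nested family of conflicts, and two such families can express any planar formula. In Section 3 we turn this into a reduction.

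In Section 4 we start from images of the folds that are individually good but may cross. On each fold of the other polygon we replace the crossing points by two monotone envelopes and take their average. This removes all crossings. By Lemma 3, it then suffices to bound the pair distance along an envelope.

## 3 Hardness

### 3.1 A selection problem

We reduce from *planar monotone rectilinear 3SAT*, which is NP-complete [3]. Each clause has at most three literals, all positive or all negative. The formula comes with a crossing-free drawing. Variables are horizontal segments on the $x$-axis, and clauses are horizontal segments, the positive ones above the axis and the negative ones below. Each occurrence is a vertical *leg* between a clause and a variable.

Call the horizontal lines through variables and clauses *levels*. Place a *relay* wherever a level crosses the interior of a leg. The relays cut the legs into *wires*, each with a lower and an upper *end*. Color the strips between the levels, including the two unbounded ones, alternately red and blue. Each wire gets the color of its strip.

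Variables, relays and clauses are *sites*, and each site has some *items*, which are sets of wire ends.

- A clause has one item for each end at it. These ends have the same color, which we call the color of the clause.
- A variable or relay, called a *switch*, has two items: the ends of its upward wires and the ends of its downward wires. One item is red and the other is blue. An item may be empty.

At every site, the ends of one color are either all lower ends or all upper ends. A *selection* picks one item at each site so that no wire has both of its ends picked.

**Lemma 5.** *A selection exists if and only if the formula is satisfiable.*

*Proof.* Given a selection, set a variable to true if it picks its downward item, and to false otherwise. Each clause picks the end of one leg. The nearest relay on that leg must then pick its end facing the variable, and so must all further relays. Hence the variable does not pick the item containing this leg, and the literal is true.

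Given a satisfying assignment, let true variables pick their downward item and false variables their upward item. Each clause picks a leg with a true literal. Relays on picked legs pick the end facing the variable, and all other relays pick the end facing the clause. No wire has both ends picked. ∎

Traverse the levels from bottom to top, alternately from left to right and from right to left. Number the sites $1,\dots,N$ in this order, where we may assume $N\ge3$. List the ends in each item, and the items of each clause, in the direction of their level. This is the usual two-stack layout of a leveled planar graph [12].

**Observation 6.** *In this order, the ends of two wires of the same color do not interleave.*

Indeed, the wires of one strip are nested, and two strips of the same color use disjoint ranges of sites.

### 3.2 The construction

Fix a rational $h$ with $0<h\le\sqrt3/2$ and $\delta^*:=\sqrt{1+h^2}>\rho$. Note that $\delta^*<4/3$. We use the points
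$$o=(0,0),\quad A=(-\tfrac12,h),\quad B=(\tfrac12,h),\quad G_A=(1,0),\quad G_B=(-1,0),$$
$$u=(\tfrac35,-\tfrac45),\quad v=(-\tfrac35,-\tfrac45),\quad s_i=(10i,10N)\ \text{ for } 1\le i\le N.$$

**Observation 7.** *The triangles $oAB$, $oBG_A$ and $oAG_B$ have diameter at most $1$. Moreover, $\Delta_{\overline{AB}}(G_A,G_B)\ge\delta^*$.*

*Proof.* Every side has length $1$ or $\sqrt{1/4+h^2}\le1$. If $t\le t'$ on $\overline{AB}$, then $t$ has nonpositive or $t'$ has nonnegative $x$-coordinate. So $\|G_A-t\|\ge\delta^*$ or $\|G_B-t'\|\ge\delta^*$. ∎

**Spikes and pleats.** We describe the boundary of a folded polygon by a word of *tokens*. The token $[X]$ stands for three new consecutive vertices, mapped to $o,X,o$. The middle vertex is its *tip*. Each token is used in one of two ways.

- A *spike* is a single token, with a fold joining its two outer vertices.
- A *pleat* is a pair of tokens, $[X]$ and later $[Y]$. Two folds between their outer vertices enclose a hexagon. A third fold, the *crease*, joins the two tips. Two more folds join the tip of $[X]$ to the outer vertices of $[Y]$.

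Spikes and pleats are called *pieces*. Our pleats will not interleave, so the pieces are pairwise disjoint. The remaining regions of the domain are *chambers*. We triangulate them arbitrarily, and they are mapped to $o$. A spike is mapped to the segment $oX$, and a pleat into the triangle $oXY$.

**Gadgets.** Each red wire becomes a pleat of $P$, and each blue wire a pleat of $Q$. Its lower end is a token $[A]$ and its upper end is a token $[B]$. A *marker* is a spike $[u]$ in $P$ or a spike $[v]$ in $Q$. A *trap* is a word
$$T_Q=[G]\,[2u]\,[-u]\,[2u]\,[G]\ \text{ in } Q,\qquad T_P=[G]\,[2v]\,[-v]\,[2v]\,[G]\ \text{ in } P.$$
Its two outer tokens form a pleat, the *gate*, and the other three are spikes. The spikes $[2u]$ and $[2v]$ are its *probes*. In $T_Q$ we set $G=G_A$ if the red ends at the site are lower ends, and $G=G_B$ otherwise. In $T_P$ we use the same rule with the blue ends.

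Site $i$ contributes a word $P_i$ to $P$ and a word $Q_i$ to $Q$:

| site | $P_i$ | $Q_i$ |
|---|---|---|
| red clause with ends $r_1,\dots,r_k$ | $[u]\,r_1\,[u]\cdots r_k\,[u]$ | $T_Q$ |
| blue clause with ends $b_1,\dots,b_k$ | $T_P$ | $[v]\,b_1\,[v]\cdots b_k\,[v]$ |
| switch with red item $I_r$ and blue item $I_b$ | $[u]\,I_r\,[u]\,T_P\,[u]\,[u]$ | $[v]\,I_b\,[v]\,T_Q\,[v]\,[v]$ |

The two boundaries are
$$[s_1]\,P_1\,[s_2]\,P_2\cdots[s_N]\,P_N\qquad\text{and}\qquad[s_1]\,Q_1\,[s_2]\,Q_2\cdots[s_N]\,Q_N,$$
where each $[s_i]$ is a spike, called a *separator*. Wires do not interleave by Observation 6, and a trap contains no wire end of its own polygon. So $P$ and $Q$ are folded polygons in $\mathbb R^2$, and they have polynomial size.

### 3.3 From a selection to a homeomorphism

**Lemma 8.** *If a selection exists, then $\mathcal D_F(P,Q)\le1$.*

*Proof.* We draw both polygons in one disk. Each token gets an arc of the bounding circle, in the order of its word. Equal separators share an arc. Within a site we merge the two words as follows.

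- At a red clause that picks $r_j$, the two probes of $T_Q$ share arcs with the two markers next to $r_j$. The end $r_j$ lies between the probes. All other tokens of $P_i$ lie before or after the trap.
- At a switch that picks $I_r$, we first place $[v]\,I_b\,[v]$. Next comes $T_Q$, whose probes share arcs with the first two markers of $P_i$, with $I_r$ between them. Next comes $T_P$, whose probes share arcs with the last two markers of $Q_i$. The last two markers of $P_i$ follow.

The blue cases are symmetric. All other arcs are pairwise disjoint. Draw each piece as the convex hull of its one or two arcs.

A piece of $P$ meets a piece of $Q$ only if they share an arc or their arcs interleave. This happens in three situations:

1. two equal separators coincide, or a probe coincides with a marker;
2. a red wire crosses a blue wire;
3. a wire crosses the gate of a trap that contains one of its ends.

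The ends inside traps are exactly the picked ends. So each wire crosses at most one gate.

Fix $\eta>0$. We choose homeomorphisms $g_P$ and $g_Q$ from the disk to $\hat P$ and $\hat Q$ that send each drawn piece to the actual piece. They can be prescribed on each piece separately, respecting its sides, and then extended over the chambers. We make two demands.

- On coinciding spikes, $g_P$ and $g_Q$ agree up to the affine identification of the two triangles.
- If a wire crosses a gate, then its part from the gate onward is sent into a small neighborhood of the token at its other end. We take the neighborhood so small that its image is within $\eta$ of the image of that token.

We now compare $P\circ g_P$ and $Q\circ g_Q$ at each point of the disk. Outside all pieces both equal $o$. A point in exactly one piece lies in a wire, a gate, a marker, or a spike $[-u]$ or $[-v]$. Its image is then within distance $1$ of $o$.

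In situation 1 the distance is $0$ for separators, and at most $\|2u-u\|=\|2v-v\|=1$ for probes. In situation 2 both images lie in the triangle $oAB$. In situation 3, suppose the picked end is a lower end. Then the gate is mapped to the segment $oG_A$, and the wire is within $\eta$ of the segment $oB$. For an upper end the two segments are $oG_B$ and $oA$.

By Observation 7, the cost of $g_Q\circ g_P^{-1}$ is at most $1+\eta$. Since $\eta$ is arbitrary, the lemma follows. ∎

### 3.4 From a homeomorphism to a selection

**Lemma 9.** *If $\mathcal D_F(P,Q)<\delta^*$, then a selection exists.*

*Proof.* Let $\sigma$ have cost less than $\delta^*<4/3$. We say that $x$ and $\sigma(x)$ are *matched*.

*Separators.* The point $s_i$ has distance at least $10/\sqrt2$ from every segment $os_j$ with $j\ne i$. All pieces other than separators stay within distance $2$ of $o$. So the tip of each separator is matched to a point on the same separator of the other polygon. Hence $Q_i$ is matched within $[s_i]P_i[s_{i+1}]$, and $P_i$ within $[s_i]Q_i[s_{i+1}]$, with indices taken cyclically.

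*Probes.* Every vertex of $P$ other than a marker tip has inner product at most $3/5$ with $u$. The two largest values are $\langle G_A,u\rangle=3/5$ and $\langle 2v,u\rangle=14/25$. So the boundary points of $P$ with inner product above $3/5$ form one arc on each marker, which we call its *head*.

The tip of a probe $[2u]$ is matched to a point with inner product above $2-4/3>3/5$, hence to a head at the same site. The tip of $[-u]$ is matched to a point with inner product below $-1+4/3<3/5$, hence not to a head. It lies between the two probes, so the probes of $T_Q$ are matched to two different markers. By symmetry, so are the probes of $T_P$.

*Items.* Call a wire end *caught* if its tip is matched to a boundary point between the probe tips of a trap at its site. Call an item caught if all its ends are. At a clause, the probes use two different markers, so some item is caught.

Consider a switch. If $I_r$ is not caught, then the first probe of $T_Q$ is not matched to the first marker. The second probe of $T_Q$ is then matched to the third or fourth marker, so it comes after the second probe of $T_P$. If $I_b$ is not caught, then the second probe of $T_P$ comes after that of $T_Q$ in the same way. These cannot both hold. So we can pick a caught item at every site.

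*Wires.* Suppose both ends of some wire are caught. By symmetry the wire is red. Let $e$ be its crease, directed so that $P$ maps it to $\overline{AB}$. The arc $\sigma(e)$ starts in the part of $\hat Q$ cut off by the crease of a gate with $G=G_A$. It ends in the part cut off by the crease of another gate, with $G=G_B$. These two parts are disjoint, so $\sigma(e)$ meets the first crease and later the second.

The map $Q$ sends the first crease to the point $G_A$ and the second to the point $G_B$. Thus the cost of $\sigma$ is at least $\Delta_{\overline{AB}}(G_A,G_B)\ge\delta^*$, a contradiction. So the picked items form a selection. ∎

Lemmas 5, 8 and 9 prove Theorem 1 in the plane. Since the separators fix the orientation, the proof also applies if orientation-reversing homeomorphisms are allowed.

### 3.5 Removing self-intersections

We regard $\mathbb R^2$ as the plane $z=0$ in $\mathbb R^3$.

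**Lemma 10.** *For every fixed rational $\eta>0$, we can compute in polynomial time embedded folded polygons $P'$ and $Q'$ in $\mathbb R^3$ with $\mathcal D_F(P,P')\le2\eta$ and $\mathcal D_F(Q,Q')\le2\eta$.*

*Proof.* We describe $P'$; the construction of $Q'$ is the same. Each piece gets its own horizontal slab, and the chambers are drawn in the vertical half-plane $H=\{x=0,\ y\le0\}$.

First move the later tip of every gate by $(0,\eta)$. Now the two tips of every pleat are linearly independent. No piece has a point with $x=0$ and $y<0$.

*Pieces.* Number the pieces in the order of their first tokens. Piece $j$ uses the heights from $5j$ to $5j+4$. We give heights relative to $5j$, and write $o_k$ for the point of the $z$-axis at relative height $k$.

A spike $[X]$ becomes the triangle $o_0Xo_1$, with $X$ at height $0$. In a pleat, the tokens $[X]$ and $[Y]$ become the paths $o_0Xo_4$ and $o_3Yo_1$, with $X$ and $Y$ at height $2$. The four triangles of the pleat are
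$$o_0o_1X,\qquad o_1XY,\qquad o_3XY,\qquad o_3o_4X.$$
The first two lie below height $2$, and the last two above it, except for their points on the crease. The two triangles on each side are not coplanar. So the pleat is embedded.

Each piece meets $H$ only in its *entry* $o_0o_1$ and, for a pleat, its *exit* $o_3o_4$.

*Chambers.* Root the tree of chambers at the chamber that contains the boundary edge from the last token to the first. Each chamber borders the exit of its parent pleat, if it has one, and then the entries of its child pieces. These segments appear on the $z$-axis from bottom to top, in the order of the word.

Draw the chamber as a comb-shaped simple polygon in $H$. It has one horizontal prong ending in each of these segments, and a vertical back joining the prongs. Place the back of each comb closer to the axis than that of its parent. All descendants of a pleat lie above its entry and below the entry of its next sibling, so the combs are pairwise disjoint. Triangulate each comb by diagonals.

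The union of the pieces and combs is an embedded disk without interior vertices. Its boundary visits the tokens in the order of the word. Finally, scale the heights and the horizontal extent of the combs to be at most $\eta$. Map each piece of $P$ to its copy, affinely on each triangle, and extend this to homeomorphisms from the chambers to the combs. No point moves by more than $2\eta$. ∎

By the triangle inequality, $\mathcal D_F(P',Q')\le1+4\eta$ if the formula is satisfiable, and $\mathcal D_F(P',Q')\ge\delta^*-4\eta$ otherwise. For small $\eta$ the ratio exceeds $\rho$. This completes the proof of Theorem 1.

## 4 Approximation

### 4.1 The relaxed distance

The *relaxed distance* $\mathcal D_R(P,Q)$ is the infimum of all $\delta$ for which there is an orientation-preserving homeomorphism $\sigma\colon\partial\hat P\to\partial\hat Q$ with two properties:

1. $\|P(x)-Q(\sigma(x))\|\le\delta$ for all $x\in\partial\hat P$;
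2. for every fold $e=\overline{ab}$ of $P$ there is a path $\gamma_e$ in $\hat Q$ from $\sigma(a)$ to $\sigma(b)$ such that the curve $Q\circ\gamma_e$ has Fréchet distance at most $\delta$ to the segment $P(e)$.

The paths $\gamma_e$ may cross each other. Clearly $\mathcal D_R\le\mathcal D_F$. These two conditions are the *diagonal monotonicity test* of Cook et al.

**Theorem 11** (Cook et al. [9]). *The relaxed distance of two folded polygons can be computed in polynomial time.*

They prove $\mathcal D_F\le9\,\mathcal D_R$. We prove $\mathcal D_F\le\frac92\mathcal D_R$, which gives Theorem 2.

Fix $\delta>\mathcal D_R(P,Q)$, together with $\sigma$ and paths for a slightly smaller value. The slack allows small perturbations, so we may assume that $\sigma$ maps no vertex to a vertex. A fold $e=\overline{ab}$ of $P$ *crosses* a fold $f$ of $Q$ if $f$ separates $\sigma(a)$ from $\sigma(b)$. The folds crossing any given fold are linearly ordered along it.

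We normalize the path $\gamma_e$ of every fold $e$ that crosses some fold of $Q$. Take the first point of $\gamma_e$ on each fold crossed by $e$. These points occur in order. Replace $\gamma_e$ by the polygonal path through them and its two endpoints. Each link lies in one triangle, so by convexity the Fréchet distance to $P(e)$ does not increase.

After another perturbation, the paths meet the folds in distinct interior points. Now $\gamma_e$ is a simple arc that crosses each of these folds once and meets no other fold. Each point $z\in\gamma_e$ has a *partner* on $P(e)$ within distance $\delta$ of $Q(z)$, and the partner moves monotonically with $z$.

The next lemma says that it suffices to place the crossings consistently. It is the convexity argument of [6, 9], and we include a proof for completeness.

**Lemma 12.** *Let $R\ge\delta$. Suppose that for every crossing pair $(e,f)$ we have points $x_{ef}\in e$ and $z_{ef}\in f$ with $\|P(x_{ef})-Q(z_{ef})\|\le R$. Suppose also that on every fold these points appear, possibly with ties, in the order of the crossing folds. Then $\mathcal D_F(P,Q)\le R$.*

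*Proof.* Move the points slightly so that they are distinct and interior to their folds. Replace each boundary edge of both domains by a very flat circular arc, and extend the affine map of its triangle. Both changes have an arbitrarily small effect on all distances, which we ignore.

Identify the two boundaries with one circle using $\sigma$, and draw all folds of both polygons as chords. This gives a subdivision of a disk. By assumption, the points $x_{ef}$ appear on each fold of $P$ in the same order as in this subdivision. Joining them by segments inside the triangles therefore reproduces the subdivision in $\hat P$. The points $z_{ef}$ reproduce it in $\hat Q$. In both copies, every cell is convex, has nonempty interior, and lies in a region on which the map is affine.

Map the boundary by $\sigma$, and map every other edge of the subdivision linearly. By convexity, matched points are within distance $R$.

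For each cell, take the average of its boundary under a probability measure of full support, and the average of the matched points in the other copy. Both averages are interior points, and their images are within distance $R$. Extend the map radially from these centers. This gives a homeomorphism of cost at most $R$. ∎

### 4.2 Untangling with two envelopes

Let $f$ be a fold of $Q$, identified with $[0,1]$. Let $e_1,\dots,e_k$ be the folds crossing it, in order from $0$, and let $z_j=\gamma_{e_j}\cap f$. The sequence $z_1,\dots,z_k$ need not be sorted. We define
$$z_{e_jf}=\tfrac12\Big(\max_{i\le j}z_i+\min_{i\ge j}z_i\Big).$$
Both terms are nondecreasing in $j$, so the new points are in the correct order on $f$. This is the classical formula for $L_\infty$ isotonic regression [15].

It remains to find the points $x_{ef}$. Fix a fold $e$ of $P$, and write $\Delta$ for $\Delta_{P(e)}$. The fold $e$ splits $\hat P$ into a left and a right side, and $\gamma_e$ splits $\hat Q$ correspondingly.

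For a fold $f$ crossing $e$, consider $\gamma_e$ and the paths $\gamma_{e'}$ of all folds $e'$ to the left of $e$. Let $r_f$ be the rightmost point in which one of these paths crosses $f$. Define $\ell_f$ symmetrically, with left and right exchanged. Then $r_f$ and $\ell_f$ are the two terms in the formula above, so $z_{ef}$ is their midpoint.

**Lemma 13.** *If $f$ and $f'$ cross $e$ and $f$ does not come after $f'$, then $\Delta(Q(r_f),Q(r_{f'}))\le\frac92\delta$.*

*Proof.* We first attach a segment to each of the two points. Cook et al. [9] also use that two folds are close wherever their paths meet.

*Detours and guides.* Suppose $r_f$ lies on $\gamma_{e'}$ with $e'\ne e$. Then $r_f$ is strictly to the right of $\gamma_e$, while the endpoints of $\gamma_{e'}$ are not. The *detour* $\beta$ is the closure of the maximal subpath of $\gamma_{e'}$ that contains $r_f$ and lies strictly to the right of $\gamma_e$. Its ends lie on $\gamma_e$, on opposite sides of $f$. We direct $\beta$ so that it crosses $f$ in the same direction as $\gamma_e$.

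Let $\Gamma$ be $\gamma_e$ with the part between these ends replaced by $\beta$. A subpath of $\gamma_e$ or $\gamma_{e'}$ crosses exactly the folds that separate its ends. So $\Gamma$ crosses the same folds as $\gamma_e$, once each and in the same order.

The partners on $P(e')$ of the points of $\beta$ sweep a segment $\overline{p^-p^+}$, the *guide* of $\beta$. Let $t^-\le t^+$ be the partners on $P(e)$ of the ends of $\beta$. Then $\|p^--t^-\|\le2\delta$ and $\|p^+-t^+\|\le2\delta$. Hence there is an order-preserving affine map $\tau$ from the guide into $\overline{t^-t^+}$, with $\tau(p^-)=t^-$, that moves every point by at most $2\delta$.

If instead $r_f\in\gamma_e$, let $\beta=\{r_f\}$ and $\Gamma=\gamma_e$, and let $p^\pm=t^\pm$ be the partner of $r_f$.

We use the index $1$ for the objects of $f$ and the index $2$ for those of $f'$. Let $a$ and $c$ be the partners of $r_f$ and $r_{f'}$ on their guides. By Observation 4, it suffices to prove $\Delta(a,c)\le\frac72\delta$.

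*Easy cases.* If $f=f'$, then $\Delta(a,c)\le2\delta$. If $\beta_1$ ends no later than $\beta_2$ starts along $\gamma_e$, then $\tau_1(a)\le t_1^+\le t_2^-\le\tau_2(c)$, and again $\Delta(a,c)\le2\delta$. Assume from now on that neither holds.

*The detours meet.* On $f$, the path $\Gamma_2$ is not to the right of $\Gamma_1$, by the choice of $r_f$. On $f'$ the roles are reversed. So the two paths share a point $w$ between $f$ and $f'$.

Suppose $w\notin\beta_1$. Then $w$ lies on $\gamma_e$, after the end of $\beta_1$. But up to $r_{f'}$, the path $\Gamma_2$ contains no point of $\gamma_e$ beyond the start of $\beta_2$. So $\beta_1$ ends before $\beta_2$ starts, which we have excluded. Hence $w\in\beta_1$, and by symmetry $w\in\beta_2$.

Let $b$ and $b'$ be the partners of $w$ on the two guides. Then $\|b-b'\|\le2\delta$, $a\in\overline{p_1^-b}$, and $c\in\overline{b'p_2^+}$. By convexity, $\Delta(a,c)$ is at most the largest of the following four values.

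1. $\Delta(p_1^-,p_2^+)\le2\delta$. Indeed, $\beta_1$ starts no later than $f$ and $\beta_2$ ends no earlier than $f'$, so $t_1^-\le t_2^+$.

2. $\Delta(b,b')\le3\delta$. Both points are within $2\delta$ of $P(e)$, so their midpoint is too. Both are within $\delta$ of that midpoint.

3. $\Delta(p_1^-,b')\le\frac72\delta$. Put $t=t_1^-$ and $t'=\tau_2(b')$. If $t\le t'$, the value is at most $2\delta$. Otherwise $t'<t\le\tau_1(b)$, and so
$$\|t-t'\|\le\|\tau_1(b)-b\|+\|b-b'\|+\|b'-t'\|\le6\delta.$$
The point $b'$ is within $2\delta$ of $t'$ and within $4\delta$ of $\tau_1(b)$, hence within $4\delta$ of $t$. Now consider the point $\frac34t+\frac14t'$ of $P(e)$. Its distance to $p_1^-$ is at most $2\delta+\frac14\cdot6\delta=\frac72\delta$. Its distance to $b'$ is at most $\frac34\cdot4\delta+\frac14\cdot2\delta=\frac72\delta$.

4. $\Delta(b,p_2^+)\le\frac72\delta$. This is case 3 with the directions reversed, using $t=t_2^+$ and $t'=\tau_1(b)$.

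Thus $\Delta(a,c)\le\frac72\delta$. ∎

By symmetry, Lemma 13 also holds for the points $\ell_f$. Since $Q$ is affine on each fold and $\Delta$ is convex, it holds for the midpoints $z_{ef}$ as well. Lemma 3 now gives points $x_{ef}\in e$, in the correct order, with $\|P(x_{ef})-Q(z_{ef})\|\le\frac92\delta$.

Lemma 12 then gives $\mathcal D_F(P,Q)\le\frac92\delta$. This holds for every $\delta>\mathcal D_R(P,Q)$, so $\mathcal D_F\le\frac92\mathcal D_R$. Together with Theorem 11, this proves Theorem 2.

## 5 Concluding Remarks

We showed that the Fréchet distance is NP-hard for disks without interior vertices. Unless P = NP, folded polygons admit neither an exact polynomial-time algorithm nor a polynomial-time approximation scheme.

We did not determine the best approximation factor, which lies between $\sqrt7/2$ and $9/2$. In our reduction, the gap is limited by the need for red and blue wires to cross at cost $1$. In our upper bound, each detour is analyzed in the worst case and without using Euclidean geometry. We do not know whether either bound is tight.

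## References

[1] H. Alt and M. Buchin. Can we compute the similarity between surfaces? *Discrete Comput. Geom.* 43, 2010.

[2] H. Alt and M. Godau. Computing the Fréchet distance between two polygonal curves. *Int. J. Comput. Geom. Appl.* 5, 1995.

[3] M. de Berg and A. Khosravi. Optimal binary space partitions for segments in the plane. *Int. J. Comput. Geom. Appl.* 22, 2012.

[4] M. de Berg, A. D. Mehrabi, and T. Ophelders. Data structures for Fréchet queries in trajectory data. *Proc. CCCG*, 2017.

[5] K. Buchin, M. Buchin, and A. Schulz. Fréchet distance of surfaces: some simple hard cases. *Proc. ESA*, 2010.

[6] K. Buchin, M. Buchin, and C. Wenk. Computing the Fréchet distance between simple polygons. *Comput. Geom.* 41, 2008.

[7] K. Buchin, T. Ophelders, and B. Speckmann. Computing the Fréchet distance between real-valued surfaces. *Proc. SODA*, 2017.

[8] M. Buchin, I. van der Hoog, T. Ophelders, L. Schlipf, R. I. Silveira, and F. Staals. Efficient Fréchet distance queries for segments. *Proc. ESA*, 2022. arXiv:2203.01794.

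[9] A. F. Cook IV, A. Driemel, S. Har-Peled, J. Sherette, and C. Wenk. Computing the Fréchet distance between folded polygons. *Proc. WADS*, 2011. Journal version: [10].

[10] A. F. Cook IV, A. Driemel, J. Sherette, and C. Wenk. Computing the Fréchet distance between folded polygons. *Comput. Geom.* 50, 2015.

[11] M. Godau. *On the complexity of measuring the similarity between geometric objects in higher dimensions.* PhD thesis, Freie Universität Berlin, 1998.

[12] L. S. Heath and A. L. Rosenberg. Laying out graphs using queues. *SIAM J. Comput.* 21, 1992.

[13] A. Nayyeri and A. Sidiropoulos. Computing the Fréchet distance between polygons with holes. *Proc. ICALP*, 2015.

[14] A. Nayyeri and H. Xu. On the decidability of the Fréchet distance between surfaces. *Proc. SODA*, 2018.

[15] V. A. Ubhaya. Isotone optimization I. *J. Approx. Theory* 12, 1974.
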